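\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amsthm,amssymb,tikz}
\usepackage[hidelinks]{hyperref}

\title{Intersection Graphs Force the Shapes of Convex Sets in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sim}{sim}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Cong}{cong}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
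\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ghom}{G^{\mathrm{hom}}}
\newcommand{\Gsim}{G^{\mathrm{sim}}}
\newcommand{\Gaff}{G^{\mathrm{aff}}}
\newcommand{\Gcong}{G^{\mathrm{cong}}}
\let\leq\leqslant
\let\geq\geqslant
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\begin{document}

\maketitle

\begin{abstract}
Let $\cA$ consist of the homothets of a smooth convex disk, or of the similar or affine copies of an arbitrary convex disk.
We prove that any finitely many members of $\cA$ belong to a finite subfamily whose intersection graph is rigid: every realization of this graph by \emph{arbitrary} convex sets in the plane reproduces the given members, up to an affine transformation and an arbitrarily small error.
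This characterizes the families of convex sets that realize all intersection graphs of $\cA$.
In particular, the intersection graphs of affine copies determine a convex disk up to affine equivalence.
It also follows that every graph class between the intersection graphs of $\cA$ and those of convex sets is $\exists\R$-hard to recognize.
By a different method, we prove that the intersection graphs of congruent copies determine a convex body in $\R^d$ up to similarity and reflection, whereas the contact graphs do not.
The results on affine and congruent copies answer questions of Abrahamsen and Walczak.
\end{abstract}

\section{Introduction}

Every family $\cA$ of sets in the plane gives rise to a class $G(\cA)$ of finite intersection graphs.
Disks, segments, ellipses, and convex polygons are standard examples, and a basic problem about the resulting classes is to decide which of them contain which.
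Many separations have been obtained by constructions tailored to one pair of classes; see Kratochvíl and Matoušek~\cite{KM} and Cabello and Jejčič~\cite{CJ}.
Behind them lies a general question: how much geometry can an intersection graph enforce?

A \emph{convex disk} is a compact convex subset of $\R^2$ with non-empty interior.
It is \emph{smooth} if it has only one tangent at each boundary point.
We write $\hom A$, $\Sim A$, and $\aff A$ for the families of images of a convex disk $A$ under positive homotheties (including translations), orientation-preserving similarities, and invertible affine maps, and $\Ghom(A)$, $\Gsim(A)$, and $\Gaff(A)$ for their classes of intersection graphs.

Aamand, Abrahamsen, Knudsen, and Rasmussen~\cite{AAKR} showed that, for a large class of convex disks, the intersection graphs of translates of $A$ determine $A-A$ up to a linear map.
Abrahamsen and Walczak~\cite{AW} proved that, among smooth convex disks, $\Ghom(A)$ determines $A$ up to affine equivalence and $\Gsim(A)$ determines $A$ up to similarity and reflection.
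They asked what happens without smoothness, what happens for affine copies, and what happens for the intersection and contact graphs of congruent copies.
In both papers, a graph built from copies of $A$ is compared with its realizations by copies of one other disk $B$, and the proofs rely on the fact that these copies cannot be thin.

In this paper, we show that no assumption other than convexity is needed on the second realization.
Call a non-empty family $\cA$ of convex disks \emph{separating} if it is closed under taking homothets and, for any two disjoint non-empty compact convex sets $K$ and $K'$, some member of $\cA$ contains $K$ in its interior and is disjoint from $K'$.
The family $\hom A$ is separating when $A$ is smooth, and $\Sim A$ and $\aff A$ are separating for every $A$ (Lemma~\ref{lem:separating}).
A \emph{convex realization} of a finite family $\cF$ assigns a non-empty compact convex set $\mu(X)\subset\R^2$ to each $X\in\cF$ so that $\mu(X)\cap\mu(Y)\neq\emptyset$ if and only if $X\cap Y\neq\emptyset$.
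Let $d_H$ denote the Hausdorff distance.
Our main result is the following.

\begin{theorem}\label{thm:rigid}
Let $\cA$ be a separating family, let $A_1,\ldots,A_k\in\cA$, and let $\epsilon>0$.
There is a finite family $\cF\subset\cA$ containing $A_1,\ldots,A_k$ such that for every convex realization $\mu$ of $\cF$, some invertible affine map $T$ satisfies $d_H(T\mu(A_i),A_i)<\epsilon$ for all $i$.
\end{theorem}

For example, there is a disk graph with a vertex that is nearly an ellipse in every realization by convex sets.
Theorem~\ref{thm:rigid} turns the inclusion problem into a question about shapes alone.

\begin{theorem}\label{thm:inclusion}
Let $\cA$ be a separating family, and let $\cB$ be any family of non-empty compact convex sets in the plane.
Then $G(\cA)\subseteq G(\cB)$ if and only if for all $A_1,\ldots,A_k\in\cA$ and $\epsilon>0$, there are $B_1,\ldots,B_k\in\cB$ and an invertible affine map $T$ with $d_H(TB_i,A_i)<\epsilon$ for all $i$.
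\end{theorem}

Our first application answers the question about affine copies, and it contains the theorem of~\cite{AW} on homothets.

\begin{corollary}\label{cor:aff}
For convex disks $A$ and $B$, each of the inclusions $\Gaff(A)\subseteq\Gaff(B)$ and $\Gsim(A)\subseteq\Gaff(B)$ holds if and only if $A$ and $B$ are affine equivalent.
If $A$ is smooth, the same is true of $\Ghom(A)\subseteq\Gaff(B)$.
\end{corollary}

It was observed in~\cite{AW} that the classes $\Gsim$ of a circular disk and of a non-circular ellipse are properly nested.
This turns out to be the only proper inclusion.

\begin{corollary}\label{cor:sim}
For convex disks $A$ and $B$, we have $\Gsim(A)\subseteq\Gsim(B)$ if and only if $B$ is similar to $A$ or to its reflection, or $A$ is a circular disk and $B$ is an ellipse.
\end{corollary}

\begin{corollary}\label{cor:polygons}
Let $\cP_k$ be the family of convex hulls of at most $k$ points.
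For every $k\geq 2$, we have $G(\cP_k)\subsetneq G(\cP_{k+1})$, and some disk graph does not belong to $G(\cP_k)$.
\end{corollary}

Recognition is known to be complete for the existential theory of the reals ($\exists\R$) for the intersection graphs of segments~\cite{KM}, disks~\cite{MM}, and convex sets~\cite{Schaefer}.
Hoffmann, Miltzow, Weber, and Wulf~\cite{HMWW} suggested that curvature and rotation are the sources of this hardness.
The key lemma behind Theorem~\ref{thm:rigid} confirms, when scaling is allowed, that either smoothness or rotation suffices.

\begin{theorem}\label{thm:hard}
Let $\cA$ be a separating family.
Every class of graphs that contains $G(\cA)$ and consists of intersection graphs of compact convex sets in the plane is $\exists\R$-hard to recognize.
\end{theorem}

Congruent copies do not form a separating family, and they need a different argument, which works in all dimensions.
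For a \emph{convex body} $A\subset\R^d$ (a compact convex set with non-empty interior), let $\Cong A$ be the family of its rotated translates, and let $\Gcong(A)=G(\Cong A)$.

\begin{theorem}\label{thm:cong}
Let $A$ and $B$ be convex bodies in $\R^d$, where $d\geq 2$.
Then $\Gcong(A)=\Gcong(B)$ if and only if $B$ is similar to $A$ or to its reflection.
\end{theorem}

Two natural extensions are false.
A \emph{contact graph} is the intersection graph of sets with pairwise disjoint interiors.

\begin{theorem}\label{thm:contact}
There are uncountably many pairwise dissimilar smooth convex disks whose congruent copies have the same contact graphs.
\end{theorem}

\begin{theorem}\label{thm:space}
Let $d\geq 3$.
For a comeagre set of convex bodies $A\subset\R^d$, every finite graph is an intersection graph of affine copies of $A$.
\end{theorem}

Thus Corollary~\ref{cor:aff} is special to the plane.
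We also show that Theorems \ref{thm:rigid} and~\ref{thm:inclusion} fail for the homothets of a square.
Homothets of non-smooth disks are not classified here.

\subsection*{Outline of the Paper}

Section~\ref{sec:prelim} fixes the notation.
The main obstacle to Theorem~\ref{thm:rigid} is that a convex realization need not respect containment: a large disk might be represented by a segment that stabs the images of all the small disks inside it.
We rule this out in two steps.
In Section~\ref{sec:loops}, we use algebraic topology to show that if a cycle of sets surrounds another set, then a suitable graph forces the same to happen in a realization.
In Section~\ref{sec:basic}, we combine this with the fact that two forests on six vertices have at most ten edges.
The outcome is a finite \emph{anchor} family, every convex realization of which has a point that belongs to each convex set meeting all its members.
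McDiarmid and Müller~\cite{MM} constructed a graph with the corresponding property for realizations by disks and test sets that are disks.
The idea of using such a graph to mark a point is theirs, and so is the reduction that we use for Theorem~\ref{thm:hard}.

In Section~\ref{sec:main}, we place a small anchor family at every point of the plane.
As in~\cite{AW}, we study a limit of realizations of ever larger graphs.
It yields a map on points that respects convex hulls, and a von Staudt construction shows that this map is asymptotically affine.
This last step is akin to the projective rigidity of limits of order types due to Goaoc, Hubard, de Joannis de Verclos, Sereni, and Volec~\cite{Goaoc}.
Section~\ref{sec:classes} derives the consequences.

In Section~\ref{sec:cong}, we prove Theorem~\ref{thm:cong} by averaging a limit realization over translations, with Minkowski addition.
Differentiation and averaging are standard ways to linearize Lipschitz maps~\cite{BL}; what makes them useful here is that Minkowski averages preserve intersections.
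Section~\ref{sec:limits} contains the counterexamples, and Section~\ref{sec:open} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\ldots,n\}$.
We write $\inter X$ and $\conv X$ for the interior and the convex hull of $X$.
An \emph{enlargement} of a convex disk is its image under a homothety with ratio greater than $1$ centered at an interior point; it contains the disk in its interior.
A \emph{realization} of a graph in a family $\cA$ maps the vertices to members of $\cA$ so that two vertices are adjacent exactly when their images intersect, and $G(\cA)$ is the class of finite graphs that have one.
Convergence of compact convex sets refers to $d_H$.
For general facts on convex bodies, we refer to~\cite{Schneider}.

\begin{lemma}\label{lem:separating}
For every convex disk $A$, the families $\Sim A$ and $\aff A$ are separating.
If $A$ is smooth, then so is $\hom A$.
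\end{lemma}

\begin{proof}
Given $K$ and $K'$, take an open half-plane $H\supset K$ whose closure is disjoint from $K'$.
In each case, the family has a member $X$ in the closure of $H$ and a point $a\in\partial X$ at which $\partial H$ is the only tangent.
For $\Sim A$ and $\aff A$, this is because every convex disk has a boundary point with only one tangent.
The interiors of the homothets $a+t(X-a)$ increase with $t$ and cover $H$, so one of them contains $K$.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $B$ be a convex disk.
If $T_n$ are affine maps and $T_nB$ converges to a convex disk $A$, then a subsequence of $(T_n)$ converges to an invertible affine map $T$ with $TB=A$.
\end{lemma}

\begin{proof}
The maps are uniformly bounded on a triangle in $B$, so a subsequence converges to some $T$.
We have $TB=A$, and $T$ is invertible because $A$ has interior points.
\end{proof}

We take limits along ultrafilters.
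Given a family $\cA$ and a finite $\cF_0\subset\cA$, consider the set of finite families $\cF$ with $\cF_0\subseteq\cF\subset\cA$.
Fix an ultrafilter on this set that contains $\{\cF\colon\cF\supseteq\cF_1\}$ for every finite $\cF_1\subset\cA$.
A statement holds for \emph{almost all} $\cF$ if the set of $\cF$ satisfying it belongs to the ultrafilter.
Finitely many such statements hold simultaneously for almost all $\cF$, one of any finitely many exhaustive alternatives holds for almost all $\cF$, and every function of $\cF$ with values in a compact metric space has a limit.

\section{Loops and Winding Numbers}\label{sec:loops}

In this section and the next two, $\cA$ is a fixed separating family, and a \emph{member} is a member of $\cA$.

A \emph{chain} is a finite sequence of compact convex sets in which consecutive sets intersect.
A \emph{loop} is a cyclic sequence $C=(X_1,\ldots,X_k)$ with the same property.
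A chain or loop is \emph{strict} if consecutive sets have intersecting interiors.
A curve \emph{follows} it if it is a concatenation of paths $\gamma_1,\ldots,\gamma_k$ with $\gamma_i\subseteq X_i$.
By compactness, every path or closed curve follows a strict chain or loop of arbitrarily small members.

By convexity, all closed curves that follow a loop $C$ are homotopic within $\abs{C}=X_1\cup\cdots\cup X_k$.
Hence, if $Y$ is a non-empty connected set disjoint from $\abs{C}$, then they all have the same winding number about all points of $Y$.
We denote it by $w(C,Y)$.
A closed curve does not wind around points outside its convex hull, which gives the following:
\begin{equation}\label{eq:hull}
\text{if $w(C,Y)\neq 0$ and a convex set $P$ meets $X_i\cap X_{i+1}$ for all $i$, then $Y\subseteq P$.}
\end{equation}
A convex realization $\mu$ maps a loop $C$ to a loop $\mu C$, and $w(\mu C,\mu Y)$ is defined whenever $w(C,Y)$ is.

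A \emph{pair} $(C,Y)$ consists of a strict loop $C$ of members and a member $Y$ disjoint from $\abs{C}$.
It is \emph{trivial} if $C$ consists of three sets with a common interior point.
In that case, $\abs{C}$ is compact and star-shaped, so its complement is connected and $w(C,Y)=0$.
A convex realization $\mu$ is \emph{flat} on a finite family $\cF$ if $w(\mu C,\mu Y)=0$ for all trivial pairs $(C,Y)$ with sets in $\cF$.
A realization can fail to be flat because it may turn the plane inside out.
However, it cannot do so in two places.

\begin{lemma}\label{lem:flat}
For every finite $\cF\subset\cA$, there are a vector $v$ and a finite family $\cG$ with $\cF\cup(\cF+v)\subseteq\cG\subset\cA$ such that every convex realization of $\cG$ is flat on $\cF$ or on $\cF+v$.
\end{lemma}

\begin{proof}
Add to $\cF$ a member $W$ that contains all the others, and choose $v$ with $W\cap(W+v)=\emptyset$.
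For each trivial pair $(C,Y)$ in $\cF$, choose a chain of members from $Y$ to $W+v$ that avoids $\abs{C}$.
Likewise, for each trivial pair $(C,Y)$ in $\cF+v$, choose one from $Y$ to $W$.
Let $\cG$ consist of $\cF$, $\cF+v$, and these chains.

Let $\mu$ be a convex realization of $\cG$.
The unions $Z$ and $Z'$ of the images of $\cF$ and of $\cF+v$ are disjoint, compact, and connected.
By symmetry, assume that $Z'$ contains a point of $Z\cup Z'$ farthest from the origin.
Then $Z'$ lies in the unbounded component of $\R^2\setminus Z$.
For a trivial pair $(C,Y)$ in $\cF$, the image of its chain connects $\mu Y$ to $Z'$ and avoids $\abs{\mu C}$.
Therefore $w(\mu C,\mu Y)=w(\mu C,Z')=0$.
\end{proof}

We need two classical results.
The \emph{nerve theorem} \cite[Corollary~4G.3]{Hatcher} implies that an open subset of the plane is homotopy equivalent to the nerve of any cover of it by open convex subsets.
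The \emph{topological Radon theorem}~\cite{BB} states that every continuous map from the boundary of a tetrahedron to the plane sends some two disjoint faces to intersecting sets.

\begin{lemma}\label{lem:winding}
For any finite list of pairs, there is a finite family $\cF\subset\cA$ containing their sets with the following property.
For every convex realization $\mu$ of $\cF$ that is flat on $\cF$, there is an integer $\delta\neq 0$ such that $w(\mu C,\mu Y)=\delta\,w(C,Y)$ for all pairs $(C,Y)$ on the list.
\end{lemma}

\begin{proof}
Draw the complete graph on $[4]$ with straight edges and without crossings.
For each vertex $i$, take a small member $X_i$ containing it in its interior, and for each edge $ij$, take a strict chain of small members from $X_i$ to $X_j$ along that edge.
If these members are small enough, then the chains of disjoint edges have disjoint unions, and $X_i$ is disjoint from the loop $E_i$ formed by the three chains not involving $i$.
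Add the four pairs $(E_i,X_i)$ to the list.
Let $Z$ be a member containing $Y$ for every pair $(C,Y)$ on the list.
Let $O$ be a strict loop of members along a large circle around $Z$, so that $w(O,Z)=1$.

Fix a pair $(C,Y)$ on the list.
Let $N$ be the nerve of the cover of $\R^2\setminus Y$ by the interiors of all members disjoint from $Y$.
By the nerve theorem, $H_1(N;\Z)\cong\Z$.
The loops $C$ and $O$ are $1$-cycles in $N$.
Choose a point in each member and a point in each intersection of two members that form an edge of $N$.
Each edge then corresponds to a path of two segments, and adding up winding numbers extends $w(\cdot,Y)$ to a homomorphism on the group of $1$-cycles.
It vanishes on the boundaries of triangles of $N$, as these form trivial pairs with $Y$.
It takes the value $1$ on $O$, so it induces an isomorphism $H_1(N;\Z)\to\Z$.
Consequently,
\begin{equation}\label{eq:boundary}
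C-w(C,Y)\,O\text{ is an integer combination of boundaries of finitely many triangles of }N.
\end{equation}
Let $\cF$ consist of all members mentioned so far in the pairs, in $O$, and in these triangles, together with $Z$.

Let $\mu$ be flat on $\cF$, and let $\delta=w(\mu O,\mu Z)$.
In the same way as above, $C'\mapsto w(\mu C',\mu Y)$ extends to a homomorphism on the $1$-cycles of $N$ with vertices in $\cF$.
By flatness and~\eqref{eq:boundary}, we have $w(\mu C,\mu Y)=w(C,Y)\,w(\mu O,\mu Y)$.
The last factor equals $\delta$, because $\mu Y$ meets $\mu Z$ and both avoid $\abs{\mu O}$.

Suppose $\delta=0$.
Map vertex $i$ of a tetrahedron to a point $x_i\in\mu X_i$, and map edge $ij$ to a path that follows the image of its chain.
Disjoint edges have disjoint images.
The boundary of the triangle opposite $i$ is mapped to a curve that follows $\mu E_i$ and so has winding number $0$ about $x_i$.
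Hence the map extends over that triangle with values in $\R^2\setminus\{x_i\}$.
This contradicts the topological Radon theorem.
\end{proof}

\section{Basic Configurations}\label{sec:basic}

\begin{construction}[the ladder]\label{con:ladder}
Take $A\in\cA$.
Choose the horizontal direction so that $A$ has a unique highest point $a^+$ and a unique lowest point $a^-$; all but countably many directions will do.
Let $e$ be the vector of a longest horizontal chord of $A$, and let $o$ be the midpoint of this chord.
For $i\in[4]$, let $A_i=A+ie$, $a_i^\pm=a^\pm+ie$, and $o_i=o+ie$.
The segments $a_1^+a_4^+$, $o_1o_4$, $a_1^-a_4^-$, and $o_ia_i^\pm$ form a plane grid with six bounded faces; see Figure~\ref{fig:ladder}.
The midpoint of $a_i^\pm a_{i+1}^\pm$ lies in none of $A_1,\ldots,A_4$, so each bounded face has an interior point outside these four disks.
Choose one such point in each face.

Let $S_i$ be an enlargement of $A_i$ that avoids the six chosen points.
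Let $S^\pm$ be a member that contains the segment $a_1^\pm a_4^\pm$ in its interior and avoids the convex hull of the six points.
Around each of the six points, take a member disjoint from $S_1,\ldots,S_4,S^+,S^-$, and call it a \emph{hole}.
The \emph{ladder} consists of these twelve members.
Its \emph{frame} is the graph with the six vertices $S_1,\ldots,S_4,S^+,S^-$ and the eleven edges $S_iS_{i+1}$ for $i\in[3]$ and $S_iS^\pm$ for $i\in[4]$.
\end{construction}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\foreach \i in {1,...,4}{
  \filldraw[fill=gray!15,draw=gray] (2*\i,0) circle (1);
  \draw[thick] (2*\i,-1)--(2*\i,1);
  \node at (2*\i-0.4,0.35) {$A_\i$};
  \node[above] at (2*\i,1) {$a_\i^+$};
  \node[below] at (2*\i,-1) {$a_\i^-$};}
\foreach \y in {-1,0,1} \draw[thick] (2,\y)--(8,\y);
\foreach \x in {3,5,7}{\fill (\x,0.78) circle (0.08); \fill (\x,-0.78) circle (0.08);}
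\end{tikzpicture}
\caption{The grid in Construction~\ref{con:ladder}. The dots are the holes.}
\label{fig:ladder}
\end{figure}

\begin{lemma}\label{lem:ladder}
Every cycle $C$ of the frame is a strict loop, and $w(C,Y)\neq 0$ for some hole $Y$.
\end{lemma}

\begin{proof}
The interiors of $S_i$ and $S_{i+1}$ contain the midpoint of $o_io_{i+1}$, and the interiors of $S_i$ and $S^\pm$ contain $a_i^\pm$.
Passing through each $S_i$ via $o_i$ and through $S^\pm$ along a horizontal segment, we obtain a simple closed curve in the grid that follows $C$.
It encloses a face, so it has winding number $\pm1$ about the hole in that face.
\end{proof}

The next lemma is the key to Theorems \ref{thm:rigid} and~\ref{thm:hard}.

\begin{lemma}\label{lem:anchor}
There is a finite family $\cG\subset\cA$ with the following property.
For every convex realization $\mu$ of $\cG$, there is a point $x\in\bigcup_{X\in\cG}\mu X$ that belongs to every compact convex set intersecting all the sets $\mu X$ with $X\in\cG$.
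\end{lemma}

We call $\cG$ an \emph{anchor family} and $x$ an \emph{anchor point} of $\mu$.

\begin{proof}
Let $D_1,D_2,D_3$ be circular disks of radius $\frac15$ centered at three equally spaced points of the unit circle, and let $D_0$ be the disk of radius $\frac15$ centered at the origin.
Place a homothetic copy of the ladder in each of $D_1,D_2,D_3$ and a member $Y_0$ in $D_0$.
For $1\leq i<j\leq 3$, let $M_{ij}$ be a member that contains $\conv(D_i\cup D_j)$ in its interior and is disjoint from $D_0$.
If $Y_i$ is any hole of the ladder in $D_i$ for $i\in[3]$, then the strict loop
\begin{equation}\label{eq:hexagon}
(Y_1,M_{12},Y_2,M_{23},Y_3,M_{13})
\end{equation}
has winding number $\pm1$ about $Y_0$.
List all these loops paired with $Y_0$, as well as all pairs given by Lemma~\ref{lem:ladder} for the three ladders.
Let $\cF$ be given by Lemma~\ref{lem:winding} for this list, and let $\cG$ and $v$ be given by Lemma~\ref{lem:flat} for $\cF$.

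Let $\mu$ be a convex realization of $\cG$.
We may assume that it is flat on $\cF$, for otherwise we consider $X\mapsto\mu(X+v)$ on $\cF$ instead.
Then $w(\mu C,\mu Y)\neq 0$ for every pair $(C,Y)$ on the list.
Let $x\in\mu Y_0$.
Suppose that a compact convex set $K$ meets all sets of the realization and does not contain $x$.
Take an open half-plane $P\supset K$ with $x\notin P$.

Consider the ladder in $D_i$.
For each edge $SS'$ of its frame, choose a point in $\mu S\cap\mu S'$, and color the edge according to whether this point lies in $P$.
There are eleven edges on six vertices, so one color class contains a cycle $C$.
Let $Y_i$ be a hole with $w(\mu C,\mu Y_i)\neq 0$.
Both $P$ and its complement are convex, so by~\eqref{eq:hull}, one of them contains $\mu Y_i$.
As $\mu Y_i$ meets $K$, we have $\mu Y_i\subset P$.

For these three holes, all intersections of consecutive sets in the image of the loop~\eqref{eq:hexagon} lie in $P$.
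Another application of~\eqref{eq:hull} gives $\mu Y_0\subset P$, contrary to $x\notin P$.
\end{proof}

\section{Rigidity of Convex Realizations}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Suppose that every finite $\cF\subset\cA$ containing $A_1,\ldots,A_k$ has a convex realization $\mu^\cF$ for which no affine map is as required.
We use the ultrafilter from Section~\ref{sec:prelim}.
A \emph{varying} point, line, half-plane, or map is a choice of such an object for almost all $\cF$.
We omit the superscript $\cF$, and a statement about finitely many varying objects means that the statement holds for almost all $\cF$.
The letters $a,b,m,p,q,r$ denote ordinary points, which do not depend on $\cF$.

Let $\cG$ be an anchor family, and let $p\in\R^2$.
Almost all $\cF$ contain a homothetic copy $p+t\cG$ with $t>0$.
Take the least such $t$, and let $\varphi(p)$ be an anchor point of the restriction of $\mu^\cF$ to this copy.
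Thus $\varphi(p)$ is a varying point, and $t$ tends to $0$ along the ultrafilter.
For every member $X$, we have
\begin{equation}\label{eq:points}
p\in\inter X\implies\varphi(p)\in\mu X,\qquad p\notin X\implies\varphi(p)\notin\mu X.
\end{equation}
Indeed, for small $t$, the set $X$ meets all sets of $p+t\cG$ in the first case and none of them in the second.

\begin{claim}\label{claim:order}
The map $\varphi$ sends distinct points to distinct points and non-collinear triples to non-collinear triples.
If $m$ lies in the interior of a triangle $pqr$, then $\varphi(m)\in\conv\{\varphi(p),\varphi(q),\varphi(r)\}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:order}]
Let $S$ and $S'$ be non-empty finite sets with disjoint convex hulls.
Choose a member $X$ that contains $S$ in its interior and avoids $\conv S'$, and then a member $X'$ that contains $S'$ in its interior and avoids $X$.
By~\eqref{eq:points}, the sets $\varphi(S)$ and $\varphi(S')$ lie in the disjoint convex sets $\mu X$ and $\mu X'$, so their convex hulls are disjoint too.
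This proves the first sentence, because one of any three collinear points lies in the convex hull of the other two.
For the second, Radon's theorem splits the four images into two parts with intersecting convex hulls.
The only split of $\{m,p,q,r\}$ into parts with intersecting convex hulls is into $\{m\}$ and $\{p,q,r\}$.
\end{proof}

For a varying open half-plane $P$, let
\[V(P)=\{p\in\R^2\colon\varphi(p)\in P\},\qquad U(P)=\inter V(P).\]
These are ordinary subsets of the plane.

\begin{claim}\label{claim:lines}
Let $\sigma$ be a varying line with open sides $P_1$ and $P_2$.
Then either one of $U(P_1)$ and $U(P_2)$ is the whole plane, or they are the two open sides of a line $\lambda(\sigma)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:lines}]
By Claim~\ref{claim:order}, $U(P_i)$ contains the interior of every triangle with vertices in $V(P_i)$.
As $U(P_i)$ is open, it follows that it is convex.
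The two sets are disjoint.
By Claim~\ref{claim:order} again, all points $p$ with $\varphi(p)\in\sigma$ lie on one line.
Hence every non-empty open set contains five points of $V(P_1)\cup V(P_2)$ in general position, and three of them lie in the same $V(P_i)$.
This shows that $U(P_1)\cup U(P_2)$ is dense.
Two disjoint open convex sets with dense union are either the plane and the empty set or the two sides of a line.
\end{proof}

Say that a varying point $x$ lies \emph{over} $p$ if $x\in P$ for every varying open half-plane $P$ with $p\in U(P)$.
In particular, $\varphi(p)$ lies over $p$.

\begin{claim}\label{claim:join}
If $x$ and $y$ lie over distinct points $p$ and $q$, then $x\neq y$, and $\lambda(xy)$ is the line $pq$.
If $\lambda(\sigma)$ and $\lambda(\sigma')$ cross at a single point $r$, then $\sigma$ and $\sigma'$ cross at a single point, which lies over $r$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:join}]
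If a varying line $\sigma$ contains points over two distinct points, then these two points lie outside $U(P_1)\cup U(P_2)$.
By Claim~\ref{claim:lines}, $\lambda(\sigma)$ is then defined and passes through them.
Apply this first to the line $\varphi(a)\varphi(b)$, where $a$ and $b$ are chosen so that the line $ab$ strictly separates $p$ from $q$.
It follows that $x$ and $y$ lie on opposite sides of $\varphi(a)\varphi(b)$, so $x\neq y$.
Now apply it to the line $xy$.

For the second statement, take one point $r_i$ in each of the four open quadrants formed by $\lambda(\sigma)$ and $\lambda(\sigma')$.
The four points $\varphi(r_i)$ realize all four combinations of sides of $\sigma$ and $\sigma'$.
Hence these lines cross at a single point $z$, and $z$ lies in the convex hull of the points $\varphi(r_i)$.
If $r\in U(P)$, then we can choose all $r_i$ in $U(P)$, which gives $z\in P$.
\end{proof}

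We record a consequence of Claims \ref{claim:lines} and~\ref{claim:join}.
\begin{itemize}
\item[($*$)] Let $x,y,z,z'$ lie over $a,b,q,q'$, where $a\neq b$ and the points $q,q'$ lie strictly on the same side of the line $ab$.
Then $z,z'$ lie strictly on the same side of the line $xy$.
\end{itemize}

Let $\Lambda$ be the image of the rational projective plane under a real invertible $3\times3$ matrix with last row $(1,\sqrt2,\sqrt3)$.
No point of $\Lambda$ is at infinity, so $\Lambda$ is a dense subset of $\R^2$.
Let $p_1,\ldots,p_4\in\Lambda$ be the images of the standard projective frame.
By von Staudt's constructions \cite[Chapter~5]{RG}, every point of $\Lambda$ is obtained from $p_1,\ldots,p_4$ by repeatedly intersecting two distinct lines, each spanned by two points obtained earlier, and all points so obtained belong to $\Lambda$.
By Claim~\ref{claim:order}, there is a varying projective transformation $g$ with $g(p_i)=\varphi(p_i)$ for $i\in[4]$.
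Since $g$ preserves joins and intersections, Claim~\ref{claim:join} and induction on the construction show that
\begin{equation}\label{eq:net}
g(p)\text{ is a finite point that lies over }p\text{, for every }p\in\Lambda.
\end{equation}

\begin{claim}\label{claim:affine}
There is a varying invertible affine map $T$ such that $T\varphi(p)\to p$ for every $p\in\R^2$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:affine}]
Write $\hat p=(p,1)\in\R^3$, and let $M$ be a matrix of $g$.
Its last row defines an affine function $\ell$ with $M\hat p=\ell(p)\,\widehat{g(p)}$.
For $a,b,q\in\Lambda$, we have
\[\ell(a)\ell(b)\ell(q)\det\bigl(\widehat{g(a)},\widehat{g(b)},\widehat{g(q)}\bigr)=\det M\cdot\det(\hat a,\hat b,\hat q).\]
Given $q,q'\in\Lambda$, choose distinct $a,b\in\Lambda$ so that $q$ and $q'$ lie strictly on the same side of $ab$.
Then \eqref{eq:net} and ($*$) give $\ell(q)\ell(q')>0$.
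Scale $M$ so that its last row is a unit vector.
The limit of $\ell$ is a non-zero affine function that does not change sign on the dense set $\Lambda$, so it is a non-zero constant.
After scaling $M$ again, we can assume that $\ell(0)=1$ and $\ell\to1$.

The projective transformation $h(p)=p/\ell(p)$ has a matrix with the same last row as $M$.
Therefore $T=hg^{-1}$ is an invertible affine map, and $Tg(a)=a/\ell(a)\to a$ for every $a\in\Lambda$.
An arbitrary point $p$ lies in the interior of arbitrarily small triangles $a_1a_2a_3$ with vertices in $\Lambda$.
By ($*$), the point $\varphi(p)$ lies in the triangle $g(a_1)g(a_2)g(a_3)$, whose image under $T$ tends to $a_1a_2a_3$.
Hence $T\varphi(p)\to p$.
\end{proof}

Let $A$ be a member, let $K=T\mu A$, and let $\eta>0$.
Take a finite subset of $\inter A$ that is $\eta$-dense in $A$.
By \eqref{eq:points} and Claim~\ref{claim:affine}, each of its points is within distance $\eta$ of $K$, so $A$ lies in the $2\eta$-neighborhood of $K$.
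Suppose that $K$ does not lie in the $\eta$-neighborhood of $A$.
By convexity, $K$ then contains a varying point $z$ at distance exactly $\eta$ from $A$.
Let $z^\star$ be its limit.
Choose $a,b\in\inter A$ not collinear with $z^\star$, and choose a point $q\notin A$ in the interior of the triangle $abz^\star$.
The triangle with vertices $T\varphi(a)$, $T\varphi(b)$, and $z$ lies in $K$ and tends to $abz^\star$, while $T\varphi(q)\to q$.
Thus $T\varphi(q)\in K$, which contradicts~\eqref{eq:points}.

We have shown that $d_H(T\mu A,A)\to0$ for every member $A$.
In particular, for almost all $\cF$, we have $d_H(T\mu A_i,A_i)<\epsilon$ for all $i\in[k]$.
This contradicts the choice of $\mu^\cF$.
\end{proof}

\section{Classifying Intersection Graphs of Separating Families}\label{sec:classes}

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}]
If $G(\cA)\subseteq G(\cB)$, then the family $\cF$ from Theorem~\ref{thm:rigid} has a convex realization with sets in $\cB$, and we take $B_i=\mu A_i$.
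Conversely, let $A_1,\ldots,A_k\in\cA$ realize a graph.
After replacing them by slight enlargements, we can assume that any two of them either are disjoint or have a common interior point.
Then all convex sets sufficiently close to $A_1,\ldots,A_k$ realize the same graph.
So do $TB_1,\ldots,TB_k$ for small $\epsilon$, and hence so do $B_1,\ldots,B_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:aff}]
If $A$ and $B$ are affine equivalent, then $\aff A=\aff B$, and all three inclusions hold.
Conversely, by Lemma~\ref{lem:separating} and Theorem~\ref{thm:inclusion} with $k=1$, each of the inclusions implies that $A$ is a limit of affine images of $B$.
Now apply Lemma~\ref{lem:closed}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sim}]
Sufficiency follows by applying one affine map to a whole realization.
Suppose $\Gsim(A)\subseteq\Gsim(B)$, and let the centroid of $A$ be the origin.
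Let $R_1,R_2,\ldots$ be a dense sequence of rotations about the origin, where $R_1$ is the identity.
Theorem~\ref{thm:inclusion} gives affine maps $T_n$ and sets $B_{ni}\in\Sim B$ with $d_H(T_nB_{ni},R_iA)<\frac1n$ for $i\leq n$.
Composing $T_n$ with a similarity, we can assume that $B_{n1}=B$.
By Lemma~\ref{lem:closed}, we can further assume that $T_n$ converges to an invertible map $T$.
Then $B_{ni}\to T^{-1}R_iA$.
By the same lemma, a convex disk that is a limit of members of $\Sim B$ belongs to $\Sim B$.
Hence the linear part $S$ of $T^{-1}$ satisfies $SRA\in\Sim B$ for every rotation $R$.

The disks $SRA$ and $SA$ have the same area and centroid, so $SRA=Q_RSA$ for some rotation $Q_R$.
With $\Sigma=\int_Axx^\top dx$, this yields
\[SR\Sigma R^\top S^\top=Q_RS\Sigma S^\top Q_R^\top.\]
In particular, the trace of $R\Sigma R^\top S^\top S$ does not depend on $R$.
If $\Sigma$ has eigenvalues $\alpha_1,\alpha_2$ and $S^\top S$ has eigenvalues $\beta_1,\beta_2$, then this trace takes both values $\alpha_1\beta_1+\alpha_2\beta_2$ and $\alpha_1\beta_2+\alpha_2\beta_1$.
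Thus $(\alpha_1-\alpha_2)(\beta_1-\beta_2)=0$.

If $\beta_1=\beta_2$, then $S$ is a multiple of an orthogonal map, and $B$ is similar to $A$ or to its reflection.
Otherwise $\Sigma$ is scalar, so $Q_R$ commutes with the non-scalar symmetric matrix $SS^\top$, which forces $Q_R=\pm I$.
Then $RA=\pm A$ and $R^2A=A$ for every $R$.
So $A$ is a circular disk, and $B$ is similar to the ellipse $SA$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:polygons}]
The family $\cP_k$ is closed under affine maps and limits.
By Theorem~\ref{thm:inclusion}, a separating family $\cA$ with $G(\cA)\subseteq G(\cP_k)$ is contained in $\cP_k$.
Take for $\cA$ the affine copies of a convex $(k+1)$-gon or the circular disks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from the stretchability of simple pseudoline arrangements, which is $\exists\R$-hard~\cite{Mnev,Shor}, in its formulation by sign vectors (see~\cite{KangM}).
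The input is a set $S\subseteq\{+,-\}^n$ of size $1+\binom{n+1}{2}$, and the question is whether some $n$ oriented lines have a cell with sign vector $s$ for every $s\in S$.
Lines with this many cells necessarily cross pairwise.

Fix an anchor family $\cG$, which depends only on $\cA$.
Build a graph with vertices $h_i^+$ and $h_i^-$ for $i\in[n]$, in which two of these vertices are adjacent exactly when their lower indices differ.
For each $s\in S$, add a copy of the intersection graph of $\cG$, and join all its vertices to $h_i^{s_i}$ for all $i\in[n]$.
This takes polynomial time.

Suppose that the lines exist.
Place a homothetic copy of $\cG$ in each cell.
Let $K_i^\pm$ be the convex hull of the copies on the side $\pm$ of the $i$th line.
Choose a member $H_i^+\supset K_i^+$ disjoint from $K_i^-$, and then a member $H_i^-\supset K_i^-$ disjoint from $H_i^+$.
Two of these members with different lower indices contain a common copy of $\cG$.
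We have thus realized the graph in $\cA$.

Conversely, let $\mu$ be a realization of the graph by compact convex sets.
For each $i$, take an oriented line that strictly separates $\mu(h_i^+)$ from $\mu(h_i^-)$.
An anchor point of the copy indexed by $s$ lies in $\mu(h_i^{s_i})$ for every $i$, so it has sign vector $s$.
Hence the graph belongs to the given class if and only if the lines exist.
\end{proof}

\section{Classifying Intersection Graphs of Congruent Copies}\label{sec:cong}

For a convex body $A\subset\R^d$, let $\nu(A)\in(0,\infty)$ be its packing density divided by its volume.
That is, the largest number of members of $\Cong A$ with disjoint interiors in a cube of side $r$ is $(\nu(A)+o(1))r^d$ as $r\to\infty$.
The same formula holds for disjoint members, since we can dilate a packing slightly and then shrink each body back about an interior point.
Sums and differences of sets are Minkowski sums and differences, so $X-Y=\{x-y\colon x\in X,\ y\in Y\}$.
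Theorem~\ref{thm:cong} rests on the following lemma.

\begin{lemma}\label{lem:average}
If $\Gcong(A)\subseteq\Gcong(B)$, then there are a linear map $L$ and compact convex sets $\Psi(X)$ for $X\in\Cong A$ such that
\begin{enumerate}
\item $\nu(A)\leq\nu(B)\abs{\det L}$;
\item $L(X-Y)\subseteq\Psi(X)-\Psi(Y)$ for all $X,Y\in\Cong A$;
\item each $\Psi(X)$ is a limit of sets of the form $\frac1n(B_1+\cdots+B_n)$ with $B_1,\ldots,B_n\in\Cong B$.
\end{enumerate}
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
Sufficiency is clear, so suppose $\Gcong(A)=\Gcong(B)$.
Let $h_K$ be the support function of $K$, let $du$ be the uniform probability measure on the unit sphere, and let $m(K)=\int h_K(u)\,du$.
The functional $m$ is Minkowski additive, invariant under isometries, and strictly monotone on convex bodies.
Scale $A$ and $B$ so that $m(A)=m(B)=1$, and apply Lemma~\ref{lem:average}.
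By statement~1, $L$ is invertible, and by statement~3, $m(\Psi(X))=1$ for all $X$.

Statement~2 with $X=Y=RA$ gives $m(LR(A-A))\leq2$ for every rotation $R$.
The average of the left side over all $R$ is $2\int\norm{L^\top u}\,du$.
Computing the volume of the ellipsoid $\{x\colon\norm{L^\top x}\leq1\}$ in polar coordinates and using Jensen's inequality, we obtain
\[\frac{1}{\abs{\det L}}=\int\norm{L^\top u}^{-d}\,du\geq\Bigl(\int\norm{L^\top u}\,du\Bigr)^{-d}\geq1.\]
Hence $\nu(A)\leq\nu(B)$.
By symmetry, $\nu(A)=\nu(B)$, and all these inequalities are equalities.
Thus $\norm{L^\top u}=1$ for all $u$, that is, $L$ is orthogonal.

Now $m$ takes the value $2$ on both sides of statement~2, so the two sides are equal.
For the functions $e_X=h_{\Psi(X)}-h_{LX}$, this says that $e_X(u)=-e_Y(-u)$ for all $X$, $Y$, and $u$.
Therefore all $e_X$ are equal to one odd function $e$.

Let $\Pi$ be the orthogonal projection of $L^2(du)$ whose kernel consists of the linear functions.
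The function $\Pi h_K$ is unchanged by translations of $K$, and its norm is unchanged by all isometries.
Let $\alpha=\norm{\Pi h_A}$ and $\beta=\norm{\Pi h_B}$.
The set $E=\{\Pi h_{B'}\colon B'\in\Cong B\}$ is compact, and all its elements have norm $\beta$.
By statement~3, $\Pi h_{\Psi(X)}$ lies in the closed convex hull of $E$.
In particular,
\[\norm{\Pi h_{LRA}+\Pi e}^2\leq\beta^2\qquad\text{for every rotation }R.\]
The average of $h_{LRA}$ over $R$ is a constant function, which is orthogonal to the odd function $\Pi e$.
Averaging the inequality thus gives $\alpha^2+\norm{\Pi e}^2\leq\beta^2$.
By symmetry, $\beta\leq\alpha$, so $\alpha=\beta$ and $\Pi e=0$.

It follows that $k=\Pi h_{LA}$ lies in the closed convex hull of $E$ and has norm $\beta$.
Then $\beta^2\leq\max_{k'\in E}\langle k,k'\rangle$, and the equality case of the Cauchy--Schwarz inequality shows that $k\in E$.
So $h_{LA}-h_{B'}$ is linear for some $B'\in\Cong B$, which means that $LA$ is a translate of $B'$.
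\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
For every finite $\cF\subset\Cong A$ containing $A$, take a realization $\mu^\cF$ of its intersection graph in $\Cong B$ with $0\in\mu^\cF(A)$.
Each $X\in\Cong A$ is connected to $A$ by a finite chain in $\Cong A$, so $\mu^\cF(X)$ lies in a fixed ball for almost all $\cF$.
Let $\Phi(X)\in\Cong B$ be its limit along the ultrafilter.
Then $\Phi$ maps intersecting bodies to intersecting bodies and disjoint bodies to bodies with disjoint interiors.

Choose a point $f(x)\in\Phi(A+x)$ for every $x\in\R^d$.
Chains of translates of $A$ show that $\norm{f(x)-f(y)}\leq c(\norm{x-y}+1)$ for some constant $c$.
Fix a non-principal ultrafilter on $\N$.
Along it, $f(nx)/n$ converges to a $c$-Lipschitz map $g(x)$, and the convergence is uniform on bounded sets, as one sees by using finite nets.
By Rademacher's theorem, $g$ is differentiable at some point $x_0$.
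Let $L$ be its derivative there.

For $j\in\N$, choose $\delta_j>0$ so that $\norm{g(x)-g(x_0)-L(x-x_0)}\leq\delta_j/j$ on the cube $x_0+[-2\delta_j,2\delta_j]^d$.
Then choose $n_j\geq j/\delta_j$ so that $\norm{f(n_jx)/n_j-g(x)}\leq\delta_j/j$ on the same cube.
Let $r_j=n_j\delta_j$, $b_j=n_j(g(x_0)-Lx_0)$, and $Q_j=n_jx_0+[-r_j,r_j]^d$.
Thus $r_j\to\infty$, and
\begin{equation}\label{eq:linear}
\norm{f(x)-Lx-b_j}\leq 2r_j/j\qquad\text{for all $x$ within distance $r_j$ of $Q_j$.}
\end{equation}

Take $(\nu(A)-o(1))\vol Q_j$ disjoint members of $\Cong A$ in $Q_j$.
Each of them meets $A+x$ for some $x$ at bounded distance from $Q_j$.
By~\eqref{eq:linear}, their images under $\Phi$ lie within distance $o(r_j)$ of $LQ_j+b_j$, and these images have disjoint interiors.
The cubes of a grid of side $\sqrt{r_j}$ that meet this neighborhood have total volume $(\abs{\det L}+o(1))\vol Q_j$.
Each such cube meets at most $(\nu(B)+o(1))r_j^{d/2}$ of the images.
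This proves statement~1.

Let $Z_j=Q_j\cap\frac1{j!}\Z^d$, and define
\[\Psi_j(X)=\frac1{\abs{Z_j}}\sum_{x\in Z_j}\bigl(\Phi(X+x)-f(x)\bigr).\]
For fixed $X$, all summands lie in one ball, because a chain from $A$ to $X$ translates to a chain from $A+x$ to $X+x$.
Let $\Psi(X)$ be the limit of $\Psi_j(X)$ along the ultrafilter on $\N$.
Then statement~3 holds.

Finally, let $v\in(X-Y)\cap\Q^d$.
For every $x$, the bodies $X+x$ and $Y+x+v$ intersect, and so do their images.
Therefore
\[f(x+v)-f(x)\in\bigl(\Phi(X+x)-f(x)\bigr)-\bigl(\Phi(Y+x+v)-f(x+v)\bigr).\]
Average this over $x\in Z_j$.
For large $j$, we have $v\in\frac1{j!}\Z^d$, so the symmetric difference of $Z_j$ and $Z_j+v$ has $O(\abs{Z_j}/r_j)$ points.
Hence the average of the right side is within distance $o(1)$ of $\Psi_j(X)-\Psi_j(Y)$.
On the left side, write $f(x)=Lx+b_j+\xi(x)$.
The values of $\xi$ cancel except on the symmetric difference, so by~\eqref{eq:linear}, the average is $Lv+O(1/j)$.
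In the limit, $Lv\in\Psi(X)-\Psi(Y)$.
Rational points are dense in $X-Y$, so statement~2 follows.
\end{proof}

\section{Limits of the Classification}\label{sec:limits}

We first justify the remark about squares.
Scale a finite family of axis-parallel squares so that all sides have length at least $1$, and apply the injective map $(s,t)\mapsto(2^s,2^st)$.
Each square becomes a trapezoid with one base at least twice as long as the other, and the intersection graph is unchanged.
Such a trapezoid contains a triangle with at least $\frac23$ of its area, whereas a triangle in a square covers at most $\frac12$ of it.
So affine images of these trapezoids cannot approach a square, and Theorems \ref{thm:rigid} and~\ref{thm:inclusion} fail for its homothets.

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Let $D$ be the unit disk, let $r=0.999$, and let $D'=\{(x,y)\in D\colon x\leq r\}$.
Let $\cK$ be the family of convex disks $K$ with $rD\subseteq K\subseteq D'$ that contain all points of $D$ with polar angle at least $5^\circ$ in absolute value.
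Slightly rounding off the two corners of $D'$ yields smooth members of $\cK$ with uncountably many different areas.
They all have diameter $2$, so they are pairwise dissimilar.
We show that for $K,K'\in\cK$, every contact graph of $\Cong K$ is a contact graph of $\Cong K'$.

Take copies $K_i$ of $K$ with disjoint interiors.
Each is given by a center $c_i$ and a direction $\theta_i$, the images of the origin and of the positive $x$-axis.
We replace $K$ by $K'$, keep the centers, and adjust the directions.
Call $i$ and $j$ \emph{close} if $i\neq j$ and $\norm{c_i-c_j}\leq2$; other pairs cannot intersect, whatever the directions.
The centers are at least $2r$ apart, which has two consequences by the law of cosines.
First, the directions from $c_i$ to two different close centers differ by more than $59^\circ$.
Second, for close $i$ and $j$, all points of the lens $(D+c_i)\cap(D+c_j)$ are seen from $c_i$ within an angle of $\arccos r<3^\circ$ of $c_j-c_i$.
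So if $\theta_i$ makes an angle of at least $10^\circ$ with $c_j-c_i$, then the $i$th copy, of $K$ or of $K'$, contains the whole lens.

Say that $i$ \emph{faces} $j$ if they are close and this angle is less than $10^\circ$.
Each $i$ faces at most one $j$.
We change $\theta_i$ only if $i$ faces some $j$, and we keep it within $10^\circ$ of $c_j-c_i$.
The $i$th copy then still contains all its other lenses, so the close pairs can be treated independently.

Consider a close pair at distance $\rho$, and let $k\in\{0,1,2\}$ be the number of its members that face the other one.
The original copies cover parts of the segment $c_ic_j$ starting at its two ends, of length at least $r$ for a facing copy and at least $1$ for a non-facing one.
Apart from their far ends, these parts consist of interior points.
Hence $\rho\geq\rho_k=2-k(1-r)$, with strict inequality if the original copies are disjoint.
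Point the facing copies of $K'$ directly at their partner.
As $K'\subseteq D'$, the two new copies are separated by a strip of width $\rho-\rho_k$.
This is what we need if the original copies are disjoint.
If they touch, turn the facing copies continuously through $10^\circ$.
At the end, both copies contain the non-empty lens.
We stop at the first moment at which they intersect, and at that moment their interiors are disjoint.
\end{proof}

The last proof starts from the classical neighborly families of convex cells defined by the moment curve (see, for example,~\cite{EK}).

\begin{proof}[Proof of Theorem~\ref{thm:space}]
There are countably many finite graphs.
It therefore suffices to show, for a graph $G$ on $[n]$, that the bodies whose affine copies realize $G$ include a dense open set.

Let $f_i(x)=x_1i+x_2i^2+x_3i^3-i^4$ for $x\in\R^d$.
Let $c_{ij}=-\frac12$ if $ij$ is an edge and $c_{ij}=\frac12$ otherwise, and let
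\[R_i=\{x\in\R^d\colon f_i(x)-f_j(x)\geq c_{ij}\text{ for all }j\in[n]\setminus\{i\}\}.\]
If $ij$ is not an edge, then $R_i\cap R_j=\emptyset$.
If $ij$ is an edge, choose $p_{ij}$ so that $f_t(p_{ij})+(t-i)^2(t-j)^2$ does not depend on $t$; then $p_{ij}\in\inter R_i\cap\inter R_j$.
Moving in the direction $(2i,-1,0,\ldots,0)$ increases $f_i-f_j$ at the rate $(i-j)^2$.
Hence, in suitable affine coordinates $(y,z)\in\R^{d-1}\times\R$, the set $R_i$ contains the cone $\{z\leq-\norm{y}\}$.
Let $P_i$ be a non-empty finite subset of $\inter R_i$ containing $p_{ij}$ for all edges $ij$.

Polytopes with at least $n$ vertices are dense among convex bodies.
Let $A_0$ be one.
Choose closed half-spaces $H_1,\ldots,H_n$ that cut off arbitrarily small caps with disjoint closures at $n$ vertices of $A_0$, and choose $b_i\in\partial H_i\cap\inter A_0$.
Let $T_i^t$ be the map $(y,z)\mapsto(y/t,z/t^2)$ in the coordinates for $R_i$, followed by a fixed invertible affine map that sends the origin to $b_i$ and $\{z\leq0\}$ to $H_i$.
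As $t\to\infty$, the set $T_i^tP_i$ tends to $b_i$, and $T_i^tR_i$ eventually contains every compact subset of $\inter H_i$.
For large $t$, the body
\[A=A_0\cap T_1^tR_1\cap\cdots\cap T_n^tR_n\]
is thus close to $A_0$ and contains every $T_i^tP_i$ in its interior.
The affine copies $(T_i^t)^{-1}A$ lie in $R_i$ and contain $P_i$ in their interiors.
They realize $G$, and this persists when $A$ is replaced by any sufficiently close convex body.
\end{proof}

\section{Open Problems}\label{sec:open}

Theorem~\ref{thm:rigid} holds for the homothets of every smooth convex disk and fails for those of a square.
For which non-smooth disks does it hold?
The regular pentagon is a natural first case.

Our proof gives no bound on the size of $\cF$ in Theorem~\ref{thm:rigid}.
How many vertices does a disk graph need in order to force one of its sets to be $\epsilon$-close to an ellipse?

By Theorem~\ref{thm:space}, affine copies of a typical body in $\R^3$ realize all graphs.
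It would be interesting to know whether their intersection graphs still determine a polytope or a semialgebraic body up to affine equivalence.

\end{document}
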